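# A short proof that definable full embeddings preserve highly directed colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagaria and Brooke-Taylor proved that, given a sufficiently large $C^{(n)}$-extendible cardinal $\kappa$, a $\Sigma_n$-definable full embedding into a category of structures preserves $\lambda$-directed colimits for some $\lambda$. We give a short proof directly from the definitions. It also gives $\lambda=\kappa$ and covers $\Sigma_{n+1}$-definable embeddings. A separate argument gives an exact converse, closing the gap left in their paper.

## 1. Introduction

We work in ZFC, with $n\ge1$ fixed. Let $C^{(n)}$ be the closed unbounded class of ordinals $\alpha$ such that $V_\alpha\prec_{\Sigma_n}V$. A cardinal $\kappa$ is *$C^{(n)}$-extendible* [2] if for every $\alpha>\kappa$ there is an elementary embedding $j:V_\alpha\to V_\beta$ with critical point $\kappa$ and $\alpha<j(\kappa)\in C^{(n)}$. Such a $\kappa$ is inaccessible, and $j$ fixes $V_\kappa$ pointwise.

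A signature $\tau$ is a set of function and relation symbols with possibly infinite arities. We write $\mathbf{Str}\,\tau$ for the category of $\tau$-structures and homomorphisms. A diagram is *$\kappa$-directed* if it is indexed by a poset in which every subset of size less than $\kappa$ has an upper bound. Preservation of colimits always refers to the colimits that exist in the domain.

### Previous results

Richter [9] proved that the inclusion of a first-order axiomatizable class into $\mathbf{Str}\,\tau$ preserves directed colimits. Rosický [10] extended this to infinitary theories, using large cardinals. Rosický, Trnková and Adámek [11] (see also [1, Theorem 6.9]) proved from Vopěnka's Principle that every full embedding into an accessible category preserves $\lambda$-directed colimits for some regular $\lambda$. The sharpest version known to me is the following.

**Theorem (Bagaria–Brooke-Taylor [3, Theorem 18]).** *Let $\mathcal K$ be a full subcategory of $\mathbf{Str}\,\tau$, and let $F:\mathcal A\to\mathcal K$ be a $\Sigma_n$-definable full embedding with $\Sigma_n$-definable domain. Suppose there is a $C^{(n)}$-extendible cardinal above the rank of $\tau$, the arities of its symbols, and the ranks of the parameters defining $F$, $\mathcal A$ and $\mathcal K$. Then $F$ preserves $\lambda$-directed colimits for some regular $\lambda$.*

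Conversely, they showed that the conclusion for all $\Pi_{n+1}$-definable full embeddings yields a proper class of $C^{(n)}$-extendible cardinals [3, Theorem 20]. They posed the problem of closing the gap between the two results.

### What is new

The main contribution is a short, self-contained proof of the following statement.

**Theorem A.** *Let $\kappa$ be $C^{(n)}$-extendible, and let $\tau$ be a signature whose rank and arities are less than $\kappa$. Let $F:\mathcal A\to\mathcal K$ be a full and faithful functor into a full subcategory of $\mathbf{Str}\,\tau$. If the class $\{F(A):A\in\mathcal A\}$ is $\Sigma_{n+1}$-definable from a parameter in $V_\kappa$, then $F$ preserves $\kappa$-directed colimits.*

This contains the Bagaria–Brooke-Taylor theorem, since under their hypotheses the formula $\exists A\,(A\in\mathcal A\wedge F(A)=X)$ is $\Sigma_n$.

The proof in [3], the only one I know of, has three stages.

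1. It passes to a $C^{(n)+}$-extendible cardinal, in order to make the target $V_\beta$ of the embedding $\Sigma_n$-correct. In [3] this uses both directions of Bagaria's level-by-level analysis of Vopěnka's Principle. Today one can quote instead the theorem of Tsaprounis [12] and of Gitman and Hamkins [5] that the two extendibility notions coincide.
2. It forms a large category of counterexamples and computes its Lévy complexity in an expanded language of set theory.
3. It forms the colimit in $\mathbf{Str}\,\tau$ and a comparison map. A chase in a diagram containing four colimits then shows that this map is injective, reflects relations and is surjective.

We keep the central idea of [3], which is to factor through an upper bound for the pointwise image of the index poset and apply elementarity. The three stages are replaced by two observations. First, $V_\beta$ need not be correct: it suffices that the given colimit keeps its universal property there, and this takes a few lines to check. Second, the map required by the universal property in $\mathbf{Str}\,\tau$ can be written down, so no second colimit or comparison map is needed. We do not even use that $\mathbf{Str}\,\tau$ has directed colimits.

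The whole proof is in Section 2. The remaining sections are supplements. Section 3 applies the same computation to Rosický's theorem, the other principal result reproved in [3]. Section 4 proves a converse, which gives the following equivalence.

**Theorem B.** *There is a proper class of $C^{(n)}$-extendible cardinals if and only if, for every $\tau$, the inclusion of every full subcategory of $\mathbf{Str}\,\tau$ that is $\Sigma_{n+1}$-definable with parameters preserves $\lambda$-directed colimits for some regular $\lambda$.*

## 2. Proof of Theorem A

A diagram $D$ on a poset $I$ has objects $D_i$ and maps $D_{il}:D_i\to D_l$ for $i\le l$. Given a cocone $b=(b_i:D_i\to B)_{i\in I}$ and a structure $C$, write $b\perp C$ if

> for every cocone $c:D\to C$ there is exactly one homomorphism $f:B\to C$ with $fb_i=c_i$ for all $i$.

Thus $b$ is a colimit in a full subcategory containing $D$ and $B$ exactly when $b\perp C$ for every object $C$ of that subcategory.

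The notions of structure, homomorphism, diagram, cocone and $\kappa$-directedness, and the relation $\perp$, are absolute between $V$ and $V_\gamma$ for limit $\gamma$. Indeed, if the data lie in $V_\gamma$, then so do all the tuples, subsets and maps over which these notions quantify.

We need one instance of the familiar reflection between $V_\kappa$ and $V_{j(\kappa)}$ (compare [2, Proposition 3.4] and [5]).

**Lemma.** *Let $j:V_\alpha\to V_\beta$ be elementary with critical point $\kappa$, where $\alpha<j(\kappa)$ and both $\alpha$ and $j(\kappa)$ lie in $C^{(n)}$. Let $\sigma(x)$ be $\exists y\,\theta(x,y)$, where $\theta$ is absolute between $V$ and $V_\gamma$ for all $\gamma\in C^{(n)}$. If $x\in V_{j(\kappa)}$ and $V_\beta\models\sigma(x)$, then $\sigma(x)$ is true.*

*Proof.* Suppose $z\in V_\kappa$ and $V_\alpha\models\sigma(z)$. The same witness shows that $V_{j(\kappa)}\models\sigma(z)$. Since $j(z)=z$, elementarity gives $V_\kappa\models\sigma(z)$. Hence
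$$V_\alpha\models\forall z\in V_\kappa\,\bigl(\sigma(z)\to\sigma^{V_\kappa}(z)\bigr).$$
Applying $j$ and taking $z=x$, we get $V_{j(\kappa)}\models\sigma(x)$. A witness there is a witness in $V$. ∎

*Proof of Theorem A.* Let $\mathcal B$ be the full subcategory of $\mathbf{Str}\,\tau$ on the objects $F(A)$. It is defined by a formula $\exists w\,\pi(X,w,p)$, where $\pi$ is $\Pi_n$ and $p\in V_\kappa$. The functor $F:\mathcal A\to\mathcal B$ is full, faithful and surjective on objects, so it preserves colimits. It therefore suffices to take a $\kappa$-directed diagram $D:I\to\mathcal B$ with colimit $b:D\to B$ in $\mathcal B$, and show that an arbitrary cocone $c:D\to C$ in $\mathbf{Str}\,\tau$ factors uniquely through $b$.

Choose $\alpha\in C^{(n)}$ above $\kappa$ and $|I|$ such that $V_\alpha$ contains $D$, $b$, $c$, and witnesses $w$ for $B$ and for every $D_i$. Take $j:V_\alpha\to V_\beta$ with critical point $\kappa$ and $\alpha<j(\kappa)\in C^{(n)}$. Write $x'$ for $j(x)$.

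The map $j$ fixes $\tau$ and $p$, and acts coordinatewise on tuples of length less than $\kappa$. So for each $\tau$-structure $X\in V_\alpha$, its restriction $j_X:X\to X'$ is an isomorphism onto a substructure. For each homomorphism $h:X\to Y$ in $V_\alpha$ we have $h'j_X=j_Yh$.

The poset $I'$ is $j(\kappa)$-directed and $|I|<j(\kappa)$, so some $k\in I'$ lies above $i'$ for all $i\in I$. The maps
$$e_i=D'_{i'k}\,j_{D_i}:D_i\to D'_k$$
form a cocone, since $e_lD_{il}=D'_{l'k}D'_{i'l'}j_{D_i}=e_i$. Moreover $c'_ke_i=c'_{i'}j_{D_i}=j_Cc_i$, and likewise for $b$. Thus
$$c'_k\,e_i=j_C\,c_i,\qquad b'_k\,e_i=j_B\,b_i. \tag{1}$$

**Step 1: $b\perp D'_k$ and $b\perp B'$.** Since $b$ is a colimit in $\mathcal B$, the statement

> there are $X$ and $w$ such that $\pi(X,w,p)$ and $X$ is a $\tau$-structure with $b\not\perp X$

is false. Its parameters lie in $V_\alpha\subseteq V_{j(\kappa)}$, so by the Lemma it is false in $V_\beta$. By elementarity, $V_\beta\models\exists w\,\pi(X,w,p)$ for both $X=D'_k$ and $X=B'$. The claim follows.

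**Step 2: the maps $b_i$ are jointly surjective.** As $b\perp D'_k$, there is $g:B\to D'_k$ with $gb_i=e_i$ for all $i$. By (1), $b'_kg\,b_i=j_B\,b_i$ for all $i$. As $b\perp B'$, it follows that
$$b'_k\,g=j_B.$$
So for each $x\in B$, the element $j(x)$ is in the range of a component of $b'$. By elementarity, $x$ is in the range of a component of $b$.

**Step 3: the factorization.** By (1), $c'_kg\,b_i=j_C\,c_i$ for all $i$. By Step 2, the range of $c'_kg$ is therefore contained in the range of $j_C$. Hence
$$f=j_C^{-1}\,c'_k\,g:B\to C$$
is a homomorphism with $fb_i=c_i$ for all $i$. It is unique by Step 2. ∎

## 3. The same computation for models of a theory

Let $\lambda$ be an infinite cardinal and let $\tau$ have arities less than $\lambda$. Let $T$ be a theory in $L_{\lambda\lambda}(\tau)$, and let $\mathbf{Mod}\,T$ be the full subcategory of its models. We use Łoś's theorem: an ultraproduct of models of $T$ by a $\lambda$-complete ultrafilter is a model of $T$. Ultraproducts are also the tool of Rosický's original proof [10].

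**Proposition (Richter, Rosický).** *Let $D:I\to\mathbf{Mod}\,T$ have a colimit $b:D\to B$ in $\mathbf{Mod}\,T$. Suppose some $\lambda$-complete ultrafilter $U$ on the poset $I$ contains every tail $\{k:k\ge i\}$. Then $b$ is a colimit in $\mathbf{Str}\,\tau$.*

*Proof.* Let $E=\prod_kD_k/U$, with elements represented by choice functions on sets in $U$. Let $j_X:X\to X^I/U$ be the diagonal embedding. Define a cocone $e:D\to E$ by $e_i(x)=[D_{ik}(x)]_{k\ge i}$. Each cocone $c:D\to C$ induces a homomorphism
$$\hat c:E\to C^I/U,\qquad [x_k]\mapsto[c_k(x_k)],$$
and $\hat c\,e_i=j_Cc_i$.

Both $E$ and $B^I/U$ are models of $T$. So there is $g:B\to E$ with $gb_i=e_i$, and uniqueness gives $\hat b\,g=j_B$. If $g(x)=[x_k]$, this says that $b_k(x_k)=x$ for almost all $k$. Hence the $b_i$ are jointly surjective. As in Step 3, $j_C^{-1}\hat c\,g$ is the unique factorization of $c$ through $b$. ∎

Suppose $\kappa$ is $\mu$-strongly compact for $\mu=\max(\lambda,\omega_1)$, meaning that every $\kappa$-complete filter extends to a $\mu$-complete ultrafilter. The tails of a $\kappa$-directed poset generate a $\kappa$-complete filter, so the Proposition applies to every $\kappa$-directed colimit in $\mathbf{Mod}\,T$. This is [3, Theorem 10].

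## 4. The converse

The forward direction of Theorem B follows from Theorem A. The reverse direction follows from the next result, since preserving $\lambda$-directed colimits implies preserving $\mu$-directed colimits for all $\mu\ge\lambda$.

**Theorem C.** *For each infinite ordinal $\delta$ there are a finitary relational signature $\tau\in V_{\delta+\omega}$ and a full subcategory $\mathcal A\subseteq\mathbf{Str}\,\tau$, $\Sigma_{n+1}$-definable from parameters in $V_{\delta+\omega}$, with the following property. If $\lambda>\delta$ is regular and the inclusion preserves $\lambda$-directed colimits, then some $\kappa$ with $\delta<\kappa\le\lambda$ is $C^{(n)}$-extendible.*

In particular, when $\kappa$ is the least $C^{(n)}$-extendible cardinal above $\delta$, the degree of directedness in Theorem A cannot be lowered.

The proof combines the terminal-object device of [1, Example 6.12] with Magidor's compactness argument for extendible cardinals [8]; see [4] for the $C^{(n)}$ version of the latter. Step 2 below is a standard use of Kunen's theorem (compare [6, §23]). We quote two facts.

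* The class $C^{(n)}$ is $\Pi_n$-definable, and the relation $y=V_x$ is $\Pi_1$ [2, §1].
* There is no nonidentity elementary embedding $V_{\eta+2}\to V_{\eta+2}$ (Kunen [7]; see [6, 23.14]).

*Proof.* Let $\tau$ have an $m$-ary symbol $R_\varphi$ for each $\in$-formula $\varphi(v_1,\dots,v_m)$ with $m\ge1$, and a unary symbol $P_\xi$ for each $\xi\le\delta$. For $\alpha\in C^{(n)}$ above $\delta$, let $M_\alpha$ be the structure on $V_\alpha$ in which $R_\varphi$ is the relation defined by $\varphi$ and $P_\xi=\{\xi\}$. A homomorphism $M_\alpha\to M_\beta$ is then an elementary embedding $V_\alpha\to V_\beta$ fixing every $\xi\le\delta$.

Let $\mathcal A$ consist of a one-point terminal structure $\mathbf 1$, together with all structures that have a homomorphism into some $M_\beta$. By the first fact, and since satisfaction in set structures is $\Delta_1$, this class is $\Sigma_{n+1}$ in $\tau$ and $\delta$. Suppose the inclusion preserves $\lambda$-directed colimits, where $\lambda>\delta$ is regular.

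**Step 1: obtaining embeddings.** Let $\alpha\in C^{(n)}$ be above $\lambda$. Form $X$ from $M_\alpha$ by adding a point $*$, and adding to $R_{v_1\in v_2}$ the pair $(*,\lambda)$ and the pairs $(\xi,*)$ for $\xi<\lambda$.

Every substructure $Y\subseteq X$ of size less than $\lambda$ maps homomorphically into $M_\alpha$: fix the old points, and send $*$ to an ordinal below $\lambda$ and above all members of $Y\cap\lambda$. These substructures thus form a $\lambda$-directed diagram in $\mathcal A$, whose colimit in $\mathbf{Str}\,\tau$ is $X$.

If $X$ mapped into no $M_\beta$, the only cocone on this diagram in $\mathcal A$ would be the one to $\mathbf 1$. That cocone would be a colimit in $\mathcal A$, and preservation would give $X\cong\mathbf 1$, which is absurd. So there is a homomorphism $h:X\to M_\beta$. Its restriction $j:V_\alpha\to V_\beta$ is elementary, and $j(\xi)<h(*)<j(\lambda)$ for all $\xi<\lambda$. Hence $j(\lambda)>\lambda$, and the critical point of $j$ lies in $(\delta,\lambda]$.

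Some $\kappa\in(\delta,\lambda]$ occurs as this critical point for unboundedly many $\alpha$. Call an elementary $j:V_\alpha\to V_\beta$ *good* if $\alpha,\beta\in C^{(n)}$ and its critical point is $\kappa$. Both $V_\alpha$ and $V_\beta$ compute $C^{(n)}$ correctly, so a good $j$ maps $C^{(n)}\cap\alpha$ into $C^{(n)}$. Its restriction to $V_\gamma$ is therefore good whenever $\gamma\in C^{(n)}$ and $\kappa<\gamma<\alpha$.

**Step 2: moving $\kappa$ arbitrarily high.** Fix $\theta>\kappa$. The *trace* of a good $j$ whose domain contains $\theta$ is the set of pairs of ordinals $(\xi,j(\xi))$ with $j(\xi)\le\theta$. There is only a set of possible traces, so one trace $t$ occurs with arbitrarily large domains. By restriction, it occurs with domain $V_\alpha$ for every $\alpha\in C^{(n)}$ above $\theta$.

Put $\kappa_0=\kappa$ and $\kappa_{m+1}=t(\kappa_m)$ for as long as this is defined. If the sequence were infinite, a good embedding with trace $t$ would fix its supremum $\eta\le\theta$. Its restriction to $V_{\eta+2}$ would contradict Kunen's theorem. So the sequence stops at some $\kappa_m$, and every good embedding with trace $t$ sends $\kappa_m$ above $\theta$.

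Compose $m+1$ good embeddings with trace $t$, choosing the domain of each to be the target of the previous one. The result is a good $j$ whose domain contains $\theta$, with $j(\kappa)>\theta$.

**Step 3: correctness of $j(\kappa)$.** Apply Step 2 with $\theta\in C^{(n)}$. For each $\gamma<\kappa$, the target of $j$ sees a member of $C^{(n)}$ between $j(\gamma)=\gamma$ and $j(\kappa)$. By elementarity there is one between $\gamma$ and $\kappa$. Since $C^{(n)}$ is closed, $\kappa\in C^{(n)}$. Hence $j(\kappa)\in C^{(n)}$ for every good $j$.

For each $\theta>\kappa$, the embedding from Step 2, restricted to $V_\theta$, now has critical point $\kappa$ and satisfies $\theta<j(\kappa)\in C^{(n)}$. So $\kappa$ is $C^{(n)}$-extendible. ∎
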